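# Almost sure Seneta–Heyde norming in the branching random walk: a threshold at exponent 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the $L\log L$ condition fails, the additive martingale $W_n$ of a branching random walk tends to zero. Biggins and Kyprianou (1997) found constants $c_n$ such that $W_n/c_n$ has a non-degenerate limit in probability. We settle whether this convergence is almost sure, as it is for Galton–Watson processes. It is almost sure whenever $E[W_1;W_1>e^t]=O(t^{-a})$ for some $a>1/4$. For every exponent $a\le 1/4$ there are walks with i.i.d. displacements for which $\limsup W_n/c_n=\infty$ almost surely on survival.

## 1. The problem and the results

A branching random walk starts with one particle at $0$. Each particle independently has a finite family of children, with displacements distributed as a random vector $(X_1,\dots,X_N)$. Write $V(u)$ for the position of particle $u$, $|u|$ for its generation, and $\mathcal F_n$ for the σ-field of the first $n$ generations. Put $M(\theta)=E\sum_l e^{-\theta X_l}$. We assume throughout that

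$$M\text{ is finite near }1,\qquad M(1)=1,\qquad \mu:=-M'(1)>0. \tag{H}$$

This is the usual non-boundary regime. Any $\theta$ in the interior of $\{M<\infty\}$ with $\theta M'(\theta)/M(\theta)<\log M(\theta)$ reduces to (H) on replacing $X_l$ by $\theta X_l+\log M(\theta)$. The additive martingale is
$$W_n=\sum_{|u|=n}e^{-V(u)}.$$

### Previous results

Biggins [4] (see also Lyons [9]) proved that $W_n$ has a non-degenerate limit if and only if $E[W_1\log^+W_1]<\infty$. Without that condition, the best known result is the following.

**Theorem A (Biggins and Kyprianou [5]).** *Under (H) there are constants $c_n>0$ such that $W_n/c_n\to\Delta$ in probability, where $\Delta$ is finite, and is a.s. positive on survival.*

For Galton–Watson processes the corresponding convergence is almost sure, by the theorem of Seneta [11] and Heyde [7]. An almost sure version for Crump–Mode–Jagers processes is proved in [5]. For the branching random walk, [5] leaves almost sure convergence undecided. To my knowledge it has remained so whenever $L\log L$ fails and the displacements are not all equal.

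Later work [8, 1, 6] treats the boundary case $\mu=0$. There Aïdékon and Shi [1] showed that almost sure convergence fails because of the leftmost particle. Under (H), that particle's contribution is exponentially small.

### New results

Let $\varepsilon(t)=E[W_1;\,W_1>e^t]$.

**Theorem 1.** *Assume (H) and $\varepsilon(t)=O(t^{-a})$ for some $a>1/4$. Then $W_n/c_n\to\Delta$ almost surely. In particular, this holds if $E[W_1(\log^+W_1)^a]<\infty$ for some $a>1/4$.*

**Theorem 2.** *Assume (H). Let the displacements be i.i.d. copies of a non-constant variable $\xi$, independent of $N$. Suppose that, for some $b,c_*>0$,*
$$P(N>r)=\frac{c_*}{r(\log r)^{1+b}}\Big(1+O\big((\log r)^{-b}\big)\Big). \tag{1}$$
*Then $\varepsilon(t)=O(t^{-b})$, and:*

1. *if $b>1/4$, then $W_n/c_n\to\Delta$ almost surely;*
2. *if $b\le1/4$, then $\limsup_n W_n/c_n=\infty$ almost surely on survival.*

For a concrete example, take $N$ satisfying (1) with $EN>1$. Take $\xi$ Gaussian with variance $s^2\in(0,2\log EN)$ and mean $\log EN+s^2/2$.

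By Theorem A, any deterministic norming that gives a finite limit, not identically zero, is asymptotically proportional to $c_n$. So in case 2 no such norming gives almost sure convergence. Together, the theorems show that the bound $\varepsilon(t)=O(t^{-a})$ guarantees almost sure norming **if and only if $a>1/4$**. I do not determine the logarithmic corrections at the threshold.

### Method

The starting point is the method of Bansaye, Berah and Cloez [3], who prove a strong law for positive recurrent branching processes under an $L\log L$ condition. They expand the population into martingale increments, evaluated at test functions propagated by the mean semigroup. They dominate all these test functions by one weight. They then use that weight to split all increments simultaneously into $L^1$ and $L^2$ parts, by the truncation of Asmussen and Hering [2].

We apply this scheme to the nonlinear semigroup, so our martingales are multiplicative, as in Neveu [10] and in [5]. The contraction used in [3] is not available here. Instead we take as weight the envelope of the test functions over all time horizons. We bound its mass by an anti-concentration estimate for a spine, built from the size-biased law of [9].

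Here is the heuristic behind the exponent. Under (1) with $b<1/2$, the generation-$j$ ancestors that matter for $W_n$ occupy a region of width $\sqrt j$. As $n$ varies, this region moves through a window of width $j^{1-b}$. Each of the resulting $j^{1/2-b}$ regions produces a family of macroscopic weight with probability about $j^{-1-b}$. The series $\sum j^{-1/2-2b}$ converges exactly when $b>1/4$.

## 2. A spine for each time horizon

Constants $c,C$ may change from line to line. We write $\mathrm{negl}(t)$, or say *negligible*, for a quantity that is $O(t^{-p})$ for every $p$. Estimates are uniform in time horizons and positions.

Define a law $\hat P$ on families with a distinguished child $I$ by
$$\hat E F=E\sum_l e^{-X_l}F\big((X_i)_i,l\big).$$
Put $X=X_I$ and $Y=\log W_1$. Then $\hat EX=\mu$ and $\hat P(Y>t)=\varepsilon(t)$. Also $\hat Ee^{3\delta_0|X|}<\infty$ for some $\delta_0>0$. Let $\sigma^2$ be the variance of $X$, and let
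$$\omega(t,r)=\hat P(|Y-t|\le r).$$
In this section we assume $\varepsilon(t)=O(t^{-a})$ for some $a>0$, and we fix $0<\beta<\min(a,1/2)$.

Define
$$U_m(y)=E\big[1-\exp(-e^{-y}W_m)\big],\qquad \zeta_m=-\log U_m,\qquad f_m(y)=y-\zeta_m(y).$$
The branching property gives
$$U_{m+1}(y)=E\Big[1-\prod_l\big(1-U_m(y+X_l)\big)\Big]. \tag{2}$$

Both $\zeta_m$ and $f_m$ are nondecreasing, so both are 1-Lipschitz. Jensen's inequality gives $\zeta_m\le\zeta_{m+1}$. Also $\zeta_{m+1}\le\zeta_m+C$, since $U_{m+1}(y)\ge P(\text{some }X_l\le t)\,U_m(y+t)$ for every $t$.

Insert the identity $1-\prod_l(1-p_l)=\sum_lp_l\int_0^1\prod_{i\ne l}(1-tp_i)\,dt$ into (2). This gives
$$e^{f_{m+1}(y)}=\hat E\big[\kappa_m(y)e^{f_m(y+X)}\big],\qquad \kappa_m(y)=\int_0^1\prod_{l\ne I}\big(1-tU_m(y+X_l)\big)\,dt. \tag{3}$$
The random variable $\kappa_m(y)$ lies in $(0,1]$ and is nondecreasing in $y$. By (3),
$$\varrho_m(y)=\kappa_m(y)\,e^{f_m(y+X)-f_{m+1}(y)}$$
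is a probability density with respect to $\hat P$.

The *spine* is the Markov chain that moves from $(m+1,y)$ to $(m,y+X)$, with $X$ drawn from $\varrho_m(y)\hat P$. It stops when its first coordinate is $0$. We call $\zeta_m(y)$ the *height* of the state $(m,y)$.

**Lemma 3.** *If $\zeta=\zeta_m(y)$ is sufficiently large, then:*

(a) $|f_m(y+z)-f_m(y)|\le C\zeta^{-\beta}(1+|z|)$ *for* $z\ge-\zeta/2$;

(b) $\hat E|\kappa_m(y)-1_{Y\le\zeta}|\le\omega(\zeta,\log^2\zeta)+\mathrm{negl}(\zeta)$, *and* $\hat E[(1+X^2)(1-\kappa_m(y))]\le C\zeta^{-\beta}$;

(c) $\zeta_{m+1}(y)-\zeta\le C\zeta^{-\beta}$, $\ \varrho_m(y)\le2e^{\delta_0|X|}$, *and* $\hat E[(1+X^2)|\varrho_m(y)-1|]\le C\zeta^{-\beta}$.

*Proof.* Put $L=\log^2\zeta$ and $G(z)=f_m(y+z)-f_m(y)$.

(a) Let $B'=\sum_{|X_l|\le L}U_m(y+X_l)$. On $\{Y\le\zeta/2\}$ we have $B'\le e^{L-\zeta/2}$. Therefore
$$e^{-\zeta}\ge U_{m+1}(y)\ge E[1-e^{-B'}]\ge(1-e^{L-\zeta/2})\,e^{-\zeta}\,\hat E\big[e^{G(X)};\,|X|\le L,\ Y\le\zeta/2\big].$$
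Using $e^G\ge1+G$ and $|G(X)|\le|X|$, we obtain
$$\hat EG(X)\le(1+L)\varepsilon(\zeta/2)+\mathrm{negl}(\zeta)\le CL\zeta^{-a}.$$

Let $(T_i)$ be the random walk with steps distributed as $X$, and let $r=\lceil L\rceil$. Outside a negligible event, $\zeta_m(y+T_i)\ge\zeta/2$ for all $i<r$. Summing the last bound along the walk gives $EG(T_r)\le CL^2\zeta^{-a}$.

Since $G$ is nondecreasing and 1-Lipschitz,
$$EG(T_r)\ge G(1)P(T_r\ge1)-ET_r^-\ge G(1)/2-Ce^{-cr}.$$
Thus $G(1)\le C\zeta^{-\beta}$. Summing over unit intervals proves (a).

(b) Let $W'=\sum_{|X_l|>L}e^{-X_l+\delta_0|X_l|}$. Then $\hat P(W'>W_1/2)\le2EW'$, which is negligible. If $W'\le W_1/2$, then (a) and monotonicity show that $B=\sum_lU_m(y+X_l)$ lies between $e^{Y-\zeta}/4$ and $3e^{Y-\zeta}$. The first bound now follows from $1-\kappa_m(y)\le B$ and $\kappa_m(y)\le e/B$.

The first bound implies $\hat E(1-\kappa_m(y))\le C\zeta^{-a}$. Splitting at $|X|=L$ gives the second bound.

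(c) By (a), $\hat E[(1+X^2)|e^{G(X)}-1|]\le C\zeta^{-\beta}$. Also $G(z)\le C\zeta^{-\beta}(1+|z|)$ for all real $z$. Combine these facts with (3) and the second bound in (b). ∎

Write $S_r$ for the total displacement of the spine after $r$ steps, and $Z_r$ for its height.

**Lemma 4.** *Start the spine from a state $(m,y)$ of large height $\zeta$.*

(a) *When $Z_r$ is large, the next increments of $S$ and $Z$ have uniformly exponential conditional tails and conditional mean $\mu+O(Z_r^{-\beta})$.*

(b) *Outside an event of probability $\mathrm{negl}(\zeta)$,*
$$|S_r-\mu r|+|Z_r-\zeta-\mu r|\le C(\zeta+r)^{1-\beta}\quad\text{for all }r\le m.$$

(c) *Let $\tau=m\wedge\inf\{r:Z_r<\zeta/2\}$. The expected number of $r<\tau$ with $Z_r$ in a given unit interval is at most $C$.*

*Proof.* Part (a) follows from Lemma 3(a),(c).

For (b), stop at the first $r$ with $Z_r<(\zeta+\mu r)/2$. Up to that time, the conditional means of the increments sum to $\mu r+O((\zeta+r)^{1-\beta})$. By Bernstein's inequality, a stopped martingale part exceeds $(\zeta+r)^{1-\beta}$ in absolute value at time $r$ with probability at most $2\exp(-c(\zeta+r)^{1-2\beta})$. The sum of these probabilities over $r$ is negligible. Outside these events the claimed bound holds up to and including the stopping time, so stopping never occurs.

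For (c), part (a) gives $\lambda>0$ and $q<1$ such that $e^{-\lambda(Z_{r+1}-Z_r)}$ has conditional mean at most $q$ before $\tau$. After the first visit to the interval, a further visit $i$ steps later and before $\tau$ therefore has probability at most $e^\lambda q^i$. ∎

Put $y_n=\log c_n$, and let $Q^n$ be the law of the spine started from $(n,y_n)$. For $j\le n$ define
$$U_{j,n}(x)=U_{n-j}(y_n+x),\qquad A_j^n=\sum_{|u|=j}U_{j,n}(V(u)),$$
$$\Pi_j^n=\prod_{|u|=j}\big(1-U_{j,n}(V(u))\big)=E\big[e^{-W_n/c_n}\mid\mathcal F_j\big].$$

**Lemma 5.** *The following hold uniformly in $n\ge j$.*

(a) *For each fixed $c>0$, $\ \zeta_{n-j}(y_n+x)=x+O(x^{1-\beta})$ when $x\ge\max(1,cj)$.*

(b) *$Q^n(|S_j-\mu j|\ge t)\le Ce^{-ct}$ for $t\ge\mu j/2$. Moreover, for a suitable constant $C_1$,*
$$Q^n(S_j\notin J_j)=\mathrm{negl}(j),\qquad J_j:=[\mu j-C_1j^{1-\beta},\,\mu j+C_1j^{1-\beta}].$$

(c) *For every Borel set $B$,*
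$$E\Big[\Pi_j^n\sum_{|u|=j}U_{j,n}(V(u))1_B(V(u))\Big]\le Q^n(S_j\in B).$$

*Proof.* (a) By Theorem A, $\zeta_n(y_n)$ is bounded, and $\inf_n\zeta_n(y_n+x)\to\infty$ as $x\to\infty$. Lemma 3(a) first gives $\zeta_n(y_n+x)\ge x/2-C$. A second application gives $\zeta_n(y_n+x)=x+O(x^{1-\beta})$.

For large $x$, lowering the index by one changes the height by $O(x^{-\beta})$, as long as the height exceeds $x/2$. We do this $j\le x/c$ times. For bounded $x$, use $\zeta_{m+1}\le\zeta_m+C$.

(b) With respect to the random walk $(T_i)$, the first $j$ steps of the spine have density at most
$$\exp\big(f_{n-j}(y_n+S_j)-f_n(y_n)\big)\le\exp\big(C(j+|S_j|)^{1-\beta}\big).$$
Here we used (a) and the monotonicity of $f_{n-j}$. Chernoff's bound for $T_j$ gives the first claim. Apply that claim at time $\lfloor\sqrt j\rfloor$, and Lemma 4(b) from then on, to get the second.

(c) Bound $\Pi_j^n$ by the same product with the factor of $u$ omitted. Condition on the families of the ancestors of $u$ and average over the subtrees of their other children. Each ancestor contributes the product in (3) evaluated at $t=1$, which is at most the corresponding $\kappa$. Summing over $u$ and using the definition of $\hat P$ at each generation gives the bound $U_n(y_n)Q^n(S_j\in B)$. ∎

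Since $M(\theta)<1$ for some $\theta>1$, Markov's inequality and Borel–Cantelli give $c_0\in(0,\mu/2)$ such that almost surely
$$\mathcal C_j=\{V(u)\ge c_0j\text{ for all }|u|=j\}$$
occurs for all large $j$. By Lemma 5(a), for large $j$ and all $n\ge j$,
$$A_j^n\le-\log\Pi_j^n\le(1+e^{-cj})A_j^n\quad\text{on }\mathcal C_j. \tag{4}$$

## 3. Anti-concentration of the spine

In Sections 3 and 4 we take $1/4<\beta<\min(a,1/2)$. The first lemma says that $f_m$ is nearly convex.

**Lemma 6.** *If $\zeta=\zeta_m(y)$ is large, there is a number $\theta=\theta(m,y)$ such that, for $|s|\le\zeta^{2/3}$,*
$$f_m(y+s)-f_m(y)\ge\theta s-C\big(|s|\,\omega(\zeta,|s|)+|s|\zeta^{-2\beta}+\zeta^{-\beta}\big).$$

*Proof.* Run the spine from $(m,y)$ until the time $\tau$ of Lemma 4(c). Write $E_r$ for conditional expectation given its first $r$ steps. Put
$$D_r=f_{m-r}(y+S_r+s)-f_{m-r}(y+S_r),\qquad \Phi(t)=\int_t^{t+s}\varepsilon(v)\,dv,$$
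and write $\Phi'(t)=\varepsilon(t+s)-\varepsilon(t)$. For $Z\ge\zeta/2$ put $R(Z)=C(\log^2Z+|s|\zeta^{-\beta})$, with $C$ large, and
$$\mathcal E(Z)=\omega(Z,R(Z))+\omega(Z+s,R(Z))+\zeta^{-\beta}\omega(Z,|s|)+Z^{-10}.$$

Suppose that at time $r<\tau$ the spine is at $(p+1,x)$, with height $Z$. Let
$$G=f_p(x+s+X)-f_p(x+s),\qquad I_0=\hat E[\kappa_p(x)e^G],\qquad I_1=\hat E[\kappa_p(x+s)e^G].$$
By (3) and Jensen's inequality,
$$D_r=\log(I_1/I_0)+\log E_re^{D_{r+1}}\ge\log(I_1/I_0)+E_rD_{r+1}.$$

We estimate $\log(I_1/I_0)$. Both $I_0$ and $I_1$ are $1+O(Z^{-\beta})$. On $\{|X|\le\log^2Z\}$ we have $e^G=1+O(Z^{-\beta})$, by Lemma 3(a) with a slightly larger exponent. The difference $\kappa_p(x+s)-\kappa_p(x)$ has constant sign. Its mean is $-\Phi'(Z)+O(\mathcal E(Z))$ by Lemma 3(b), because
$$\zeta_p(x)=Z+O(1),\qquad \zeta_p(x+s)=Z+s+O(1+|s|\zeta^{-\beta}).$$
Since $|\Phi'(Z)|\le\omega(Z,|s|)$, it follows that
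$$\log(I_1/I_0)=-\Phi'(Z)+O(\mathcal E(Z)).$$

Next, $|\Phi(Z+h)-\Phi(Z)-h\Phi'(Z)|\le|h|\big(\omega(Z,|h|)+\omega(Z+s,|h|)\big)$. Lemma 4(a) therefore gives
$$E_r\Phi(Z_{r+1})-\Phi(Z)=\mu\Phi'(Z)+O(\mathcal E(Z)).$$
Combining these estimates and summing up to $\tau$,
$$D_0\ge\frac{\Phi(\zeta)-E\Phi(Z_\tau)}{\mu}+ED_\tau-C\,E\sum_{r<\tau}\mathcal E(Z_r). \tag{5}$$

By Lemma 4(c) and Fubini's theorem, the last expectation is at most
$$C\,\hat E\big[\log^2Y+|s|\zeta^{-\beta};\,Y\ge\zeta/4\big]+C\zeta^{-9}\le C\big(\zeta^{-\beta}+|s|\zeta^{-2\beta}\big).$$

The term $ED_\tau$ is negligible. Indeed $|D_\tau|\le|s|$ always. Outside a negligible event, $\tau=m$ and $Z_\tau\ge\zeta/2$, and there we use $f_0(x)=O(e^{-x})$.

Finally, since $\varepsilon$ is nonincreasing, $\Phi(Z_\tau)\le s\,\varepsilon(Z_\tau)$ for either sign of $s$. Also $\Phi(\zeta)\ge s\,\varepsilon(\zeta)-|s|\,\omega(\zeta,|s|)$. So (5) proves the lemma with $\theta=(\varepsilon(\zeta)-E\varepsilon(Z_\tau))/\mu$, which does not depend on $s$. ∎

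**Proposition 7.** *If $\sigma>0$, then for every $\delta\in(0,1/4)$,*
$$\sup_{n\ge j}\ \sup_{x_0}\ Q^n\big(S_j\in[x_0,x_0+1]\big)\le C_\delta\,j^{-1/2+\delta}.$$

*Proof.* We may take $j$ large and, by Lemma 5(b), $x_0=\mu j+O(j^{1-\beta})$. Put
$$k=\lceil j/2\rceil,\qquad \ell=j^{1/4},\qquad \alpha=j^{-\beta}/\ell,\qquad \mathcal I=[\mu j/4,\,2\mu j].$$
Note that $j^{-2\beta}\le\alpha$. Outside a negligible event, $S_i\in\mathcal I$ for all $k\le i\le j$. We consider only such paths.

*Step 1: smoothing.* Write
$$g_i(x)=f_{n-i}(y_n+x),\qquad z_i(x)=\zeta_{n-i}(y_n+x),\qquad K_i(x)=\kappa_{n-i-1}(y_n+x).$$
Let $\bar g_i(x)=\ell^{-1}\int_0^\ell g_i(x+s)\,ds$. For $x\in\mathcal I$ and $|z|\le\log^2j$, Lemma 3(a) gives
$$0\le\bar g_i(x)-g_i(x)\le1,\qquad \bar g_i'(x)=O(j^{-\beta}),\qquad |\bar g_i'(x+z)-\bar g_i'(x)|\le C\alpha(1+|z|). \tag{6}$$

Jensen's inequality, the monotonicity of $K_i$, and (3) give
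$$\hat E\big[K_i(x)e^{\bar g_{i+1}(x+X)-\bar g_i(x)}\big]\le\frac1\ell\int_0^\ell\hat E\big[K_i(x+s)e^{g_{i+1}(x+s+X)-g_i(x+s)}\big]\,ds=1.$$
Let $\bar P_i$ be the Markov kernel whose step from $x$ has $\hat P$-density proportional to $K_i(x)e^{\bar g_{i+1}(x+X)}$. The exponential factors telescope along a path. So, given $S_k$, the law of the spine on the paths under consideration is at most $e$ times the law of the $\bar P$-chain.

*Step 2: a one-sided bound on the drift.* A step of $\bar P_i$ from $x\in\mathcal I$ has uniformly exponential tails and variance $\sigma^2+O(j^{-\beta})$. Expand the exponential, using (6) and Lemma 3(b). The mean of the step is then
$$d_i(x)=\mu+\sigma^2\bar g_{i+1}'(x)+\hat E[(X-\mu)K_i(x)]+O(\alpha). \tag{7}$$
In particular, $d_i(x)=\mu+O(j^{-\beta})$.

We claim that if $x\le x'\le x+D$ are in $\mathcal I$ and $\ell\le D\le j^{3/5}$, then
$$d_i(x)-d_i(x')\le C\alpha+C(\log j)^2\,\omega(z_i(x),CD). \tag{8}$$
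For the third term of (7), this follows from Lemma 3(b) by splitting at $|X|=\log^2j$.

For the second term, apply Lemma 6 to $g_{i+1}$ at $p\in\{x+\ell,\,x'\}$, with $s=x-p$ and with $s=x'+\ell-p$. Take the convex combination that cancels $\theta$. The corresponding average of $|s|$ is at most $2\ell$. Hence $g_{i+1}(p)$ exceeds its linear interpolation between $x$ and $x'+\ell$ by at most $C\ell\big(\omega(z_i(x),CD)+\alpha\big)$. Adding the bounds for the two values of $p$ gives the same bound for
$$g_{i+1}(x+\ell)+g_{i+1}(x')-g_{i+1}(x)-g_{i+1}(x'+\ell)=\ell\big(\bar g_{i+1}'(x)-\bar g_{i+1}'(x')\big).$$
This proves (8).

*Step 3: a Gaussian supersolution.* Define a deterministic path backwards by $\gamma_j=x_0$ and $\gamma_i=\gamma_{i+1}-d_i(\gamma_{i+1})$. Then $\gamma_i=\mu i+O(j^{1-\beta})$. By Lemmas 3 and 5, its heights $t_i=z_i(\gamma_i)$ satisfy $t_i\ge\mu j/3$ and $t_{i+1}-t_i\ge\mu/2$. Put
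$$w_i^2=\sigma^2(j-i)+j^{2\delta},\qquad p_i(x)=\frac1{w_i}e^{-(x-\gamma_i)^2/(2w_i^2)},\qquad \omega_i=\omega\big(t_i,\,C(\ell+w_i\log j)\big).$$

Fix $x\in\mathcal I$ and write $v=x-\gamma_i$ and $w=w_i$. After one step $X$, the offset from $\gamma_{i+1}$ is $v+\chi$, where $\chi=X-d_i(\gamma_{i+1})$. The event $|\chi|>\log^2j$ is negligible. So if $|v|>w\log j$, then $\bar P_ip_{i+1}(x)$ is negligible.

If $|v|\le w\log j$ and $|\chi|\le\log^2j$, Taylor's formula gives
$$\frac{p_{i+1}(x+X)}{p_i(x)}=1-\frac{v\chi}{w^2}+\frac{(\chi^2-\sigma^2)(v^2-w^2)}{2w^4}+O\Big(\frac{(\log j)^C}{w^3}\Big).$$
Under $\bar P_i$ we have $E\chi^2=\sigma^2+O(j^{-\beta})$ and $E\chi=d_i(x)-d_i(\gamma_{i+1})=O(j^{-\beta})$. Since $v=x-\gamma_{i+1}+O(1)$, (8) gives, for either sign of $x-\gamma_{i+1}$,
$$-vE\chi\le Cw(\log j)^3(\alpha+\omega_i)+Cj^{-\beta}.$$
Thus, for all $x\in\mathcal I$,
$$\bar P_ip_{i+1}(x)\le(1+e_i)p_i(x)+\mathrm{negl}(j),\qquad e_i=C(\log j)^C\Big(\frac{\alpha+\omega_i}{w_i}+\frac{j^{-\beta}}{w_i^2}+\frac1{w_i^3}\Big). \tag{9}$$

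We show that $\sum_ie_i\to0$. First,
$$\sum_i\frac{\alpha}{w_i}=O(j^{1/4-\beta}),\qquad \sum_i\frac{j^{-\beta}}{w_i^2}=O(j^{-\beta}\log j),\qquad \sum_i\frac1{w_i^3}=O(j^{-\delta}).$$
Now consider the indices $i$ with $w_i\in[w,2w)$. A given value of $Y$ is counted in at most $C(\ell+w\log j)$ of the corresponding $\omega_i$, and only if $Y>\mu j/4$. Summing over dyadic $w$ gives $\sum_i\omega_i/w_i\le C\ell j^{-a}\log^2j$. Each of the four sums is at most a negative power of $j$, as required.

Iterating (9) bounds the expectation of $p_j(S_j)$ on our paths by $C\sup p_k+\mathrm{negl}(j)\le Cj^{-1/2}$. Since $p_j\ge cj^{-\delta}$ on $[x_0,x_0+1]$, the proposition follows. ∎

## 4. Proof of Theorem 1

If $\sigma=0$, all displacements equal $\mu$, and the result is Heyde's theorem [7] for supercritical Galton–Watson processes with finite mean. So assume $\sigma>0$.

Given $K$ and $n_0$, put $\mathcal N_j=\{n:\ n\ge n_0,\ n>j\}$ and
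$$\Omega_j=\mathcal C_j\cap\{A_j^n\le K\text{ for all }n\in\mathcal N_j\},\qquad \mathcal D_j=\sup_{n\in\mathcal N_j}|A_{j+1}^n-A_j^n|.$$

**Proposition 8.** *There is $c>0$ such that, for all large $k$ and all $n_0$,*
$$\sum_{j\ge k}E\big[1_{\Omega_j}\min(1,\mathcal D_j)\big]\le C_Kk^{-c}.$$

*Proof. Step 1: the weight.* Let $\Psi_j=\sup_{n\in\mathcal N_j}U_{j+1,n}$. For large $j$ and $x\ge c_0j$, Lemma 3 gives
$$\Psi_j(x)\le2\sup_{n\in\mathcal N_j}U_{j,n}(x),\qquad \Psi_j(x+z)\le2\Psi_j(x)\exp\big(-z+\delta_0|z|1_{|z|>\log^2j}\big). \tag{10}$$
Define the measure
$$\nu_j(B)=E\Big[1_{\Omega_j}\sum_{|u|=j}\Psi_j(V(u))1_B(V(u))\Big].$$

Let $B\subset[c_0j,\infty)$ have diameter at most 1. The logarithms of $\Psi_j$ and $U_{j,n}$ are 1-Lipschitz, so there is a single deterministic $n\in\mathcal N_j$ with $\Psi_j\le CU_{j,n}$ on $B$. By (4), $\Pi_j^n\ge e^{-2K}$ on $\Omega_j$. Lemma 5(c) then gives $\nu_j(B)\le C_K\sup_nQ^n(S_j\in B)$.

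By Proposition 7 and Lemma 5(b), with constants depending on $K$,
$$\nu_j([x,x+1])\le Cj^{-1/2+\delta},\qquad \nu_j(J_j^c)=\mathrm{negl}(j),\qquad \nu_j(\mathbb R)\le Cj. \tag{11}$$

*Step 2: one truncation for all horizons.* For $|u|=j$, let $W_1(u)=\sum_ve^{V(u)-V(v)}$, where $v$ runs over the children of $u$. Call a child $v$ *tame* if
$$V(u)\in J_j,\qquad \Psi_j(V(u))W_1(u)\le j^{-10},\qquad |V(v)-V(u)|\le\log^2j.$$
Define the following sums over the children of $u$:
$$b_u^n=\sum_{v\text{ tame}}U_{j+1,n}(V(v)),\qquad b_u^*=\sum_{v\text{ tame}}\Psi_j(V(v)),\qquad r_u=\sum_{v\text{ not tame}}\Psi_j(V(v)).$$
By (10), $b_u^n\le b_u^*\le2j^{-10}$ and
$$E[(b_u^*)^2\mid\mathcal F_j]\le4j^{-10}\Psi_j(V(u)). \tag{12}$$

The variable $1-\prod_v(1-U_{j+1,n}(V(v)))$ has conditional mean $U_{j,n}(V(u))$ by (2). It differs from $b_u^n$ by at most $(b_u^*)^2+\min(1,r_u)$. Consequently
$$\mathcal D_j\le\sum_ur_u+\sum_uE\big[\min(1,r_u)+(b_u^*)^2\mid\mathcal F_j\big]+\sup_{n\in\mathcal N_j}\Big|\sum_u\big(b_u^n-E[b_u^n\mid\mathcal F_j]\big)\Big|. \tag{13}$$
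By (11) and (12), the terms $(b_u^*)^2$ contribute $O(j^{-9})$ in expectation on $\Omega_j$.

*Step 3: the $L^2$ part.* Let $\mathcal M(t)$ be the sum of $\Psi_j(V(v))1_{V(v)>t}$ over all tame $v$ in generation $j+1$, minus its conditional mean given $\mathcal F_j$. Conditional independence, (11) and (12) give $E[1_{\Omega_j}\mathcal M(t)^2]\le Cj^{-9}$.

The ratio $\rho_n=U_{j+1,n}/\Psi_j$ lies in $(0,1]$ and is 1-Lipschitz. All tame children lie in $(0,2\mu j)$. So the centred sum in (13) equals
$$\rho_n(0)\mathcal M(0)+\int_0^{2\mu j}\rho_n'(t)\mathcal M(t)\,dt.$$
For every $n$, its absolute value is at most $|\mathcal M(0)|+\int_0^{2\mu j}|\mathcal M(t)|\,dt$. This bound has expectation $O(j^{-7/2})$ on $\Omega_j$.

*Step 4: the $L^1$ part.* Since $\min(1,\sum_ur_u)\le\sum_u\min(1,r_u)$, it remains to bound $E[1_{\Omega_j}\sum_u\min(1,r_u)]$.

On $\Omega_j$, (10) gives $E[r_u\mid\mathcal F_j]\le C\Psi_j(V(u))$. So parents outside $J_j$ contribute a negligible amount, by (11).

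For $x=V(u)\in J_j$, put $h_j(x)=-\log\Psi_j(x)$. By (10),
$$\begin{aligned}E[\min(1,r_u)\mid\mathcal F_j]&\le2\Psi_j(x)\Big(\hat E\big[\min(1,e^{h_j(x)-Y});\,Y>h_j(x)-10\log j\big]+\mathrm{negl}(j)\Big)\\&\le C\Psi_j(x)\big(\omega(h_j(x),10\log j)+j^{-10}\big).\end{aligned}$$

The function $h_j$ is nondecreasing. On $J_j$ it satisfies $h_j(x+1)-h_j(x)\ge1/2$ and $h_j(x)=\mu j+O(j^{1-\beta})$. Fix a value of $Y$ and let $k\le j<2k$. The set
$$\{x\in J_j:\ |h_j(x)-Y|\le10\log j\}$$
has diameter $O(\log k)$. It is nonempty for only $O(k^{1-\beta})$ values of $j$, and only if $Y>\mu k/2$. By (11) and Fubini's theorem,
$$\sum_{k\le j<2k}\int_{J_j}\omega(h_j(x),10\log j)\,\nu_j(dx)\le C\,k^{-a}\,k^{1-\beta}\,k^{-1/2+\delta}\log k.$$
Since $a+\beta>1/2$, the total exponent is negative for small $\delta$. Summing over dyadic blocks completes the proof. ∎

We next identify the limit of $A_k^n$ for fixed $k$. First, $y_n-y_{n-1}\to0$. To see this, fix a large $x$. By Theorem A, $\zeta_n(y_n+x)$ and $\zeta_{n-1}(y_{n-1}+x)$ have the same finite limit. Lemma 3(c) then gives
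$$\zeta_{n-1}(y_n+x)-\zeta_{n-1}(y_{n-1}+x)=O(x^{-\beta})+o(1).$$
By Lemma 3(a), $\limsup_n|y_n-y_{n-1}|\le Cx^{-\beta}$. Now let $x\to\infty$.

It follows that $U_{k,n}(x)\to E[1-\exp(-e^{-x}\Delta)]$ for all $k$ and $x$. Each generation is finite, so $A_k^n$ and $\Pi_k^n$ converge almost surely as $n\to\infty$. Call the first limit $A_k^\infty$. By Theorem A, the second is $E[e^{-\Delta}\mid\mathcal F_k]$. Martingale convergence and (4) then give $A_k^\infty\to\Delta$ almost surely.

Fix $\gamma\in(0,1)$. Choose first $K$, then $k$, and then $n_0>k$, so that each of the following events has probability at least $1-\gamma$:

- $\Delta\le K-3$;
- $\mathcal C_j$ holds for all $j\ge k$, and $|A_k^\infty-\Delta|<\gamma$;
- $\sum_{j\ge k}1_{\Omega_j}\min(1,\mathcal D_j)<\gamma$;
- $\sup_{n\ge n_0}|A_k^n-A_k^\infty|<\gamma$.

This order of choices is possible because Proposition 8 is uniform in $n_0$.

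On the intersection of these events, induction on $j\ge k$ shows that $|A_j^n-\Delta|<3\gamma$ for all $n\ge\max(n_0,j)$, and hence that $\Omega_j$ holds. Take $j=n$, and use (4) with $-\log\Pi_n^n=W_n/c_n$. We obtain $\limsup_n|W_n/c_n-\Delta|\le3\gamma$ with probability at least $1-4\gamma$. Letting $\gamma\to0$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $M_0=EN$, which is finite by (1). Under $\hat P$, the family size is size-biased, $X$ has law $M_0e^{-z}P(\xi\in dz)$, and the other displacements are copies of $\xi$. These variables are independent. In particular, $\sigma>0$, and $\kappa_m(y)$ is independent of $X$.

By (1), $\hat P(N>e^{t/2})=O(t^{-b})$. The event $\{N\le e^{t/2},\,W_1>e^t\}$ has exponentially small $\hat P$-probability, by the exponential tails of $X$ and Markov's inequality for the other children. So $\varepsilon(t)=O(t^{-b})$, and case 1 follows from Theorem 1.

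From now on, $b\le1/4$.

### Step 1: the slope of $f_m$

Let $H(p)=1-E(1-p)^N$. Then $H(p)=p\,h(p)$, where $h(p)=\sum_{r\ge0}P(N>r)(1-p)^r$ lies between $P(N>0)$ and $M_0$. For $p=e^{-t}$ put
$$\eta(t)=1-\frac{pH'(p)}{H(p)}=\frac1{h(p)}\sum_{r\ge1}rP(N>r)\,p(1-p)^{r-1}\in[0,1].$$

The sum is an average over a geometric variable, whose logarithm is within $\sqrt t$ of $t$ outside a negligible event. By (1), it equals $c_*t^{-1-b}(1+O(t^{-b}))$. Since $\frac{d}{dt}\log h(e^{-t})=\eta(t)$, we also get $h(e^{-t})=M_0+O(t^{-b})$. Hence
$$\eta(t)=(c_*/M_0)\,t^{-1-b}\big(1+O(t^{-b})\big). \tag{14}$$

Recursion (2) now reads $U_{m+1}(y)=H(EU_m(y+\xi))$. A step of the spine has law proportional to $U_m(y+z)P(\xi\in dz)$. Differentiating the recursion and iterating therefore gives, for the spine started at $(m,y)$,
$$1-f_m'(y)=E\Big[\zeta_0'(y+S_m)\prod_{r<m}\big(1-\eta(\tilde Z_r)\big)\Big]. \tag{15}$$
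Here $\tilde Z_r$ is defined by $H(e^{-\tilde Z_r})=e^{-Z_r}$, so $\tilde Z_r=Z_r+O(1)$. Also $\zeta_0'(x)=1-O(e^{-x})$.

Apply Lemma 4(b) with $\beta=b/2$. Then (14) and (15) give $f_m'(y)\le C\zeta^{-b}$, where $\zeta=\zeta_m(y)$. Thus Lemma 3(a) holds with $\beta=b$. So does the second bound of Lemma 3(b), because $\kappa_m(y)$ and $X$ are independent. Lemma 3(c) and Lemmas 4 and 5 were deduced from these two bounds. **We may therefore take $\beta=b$ from now on.**

Apply Lemma 4(b) again. Outside a negligible event,
$$\sum_{r<m}\eta(\tilde Z_r)=\frac{c_*}{M_0b\mu}\big(\zeta^{-b}-(\zeta+\mu m)^{-b}\big)+O(\zeta^{-2b}).$$
Insert this in (15) and use Lemma 5(a). For $j/2\le i\le j\le n$ and $|x-\mu i|\le2C_1j^{1-b}$, we obtain
$$f_{n-i}'(y_n+x)=\theta_{i,n}+O(j^{-2b}),\qquad \theta_{i,n}=\frac{c_*}{M_0b\mu^{1+b}}\big(i^{-b}-n^{-b}\big). \tag{16}$$

### Step 2: anti-concentration at scale $j^{2b}$

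Fix $\gamma\in(0,1/2)$ and put $\ell=\gamma j^{2b}$. We claim that, for large $j$ and all $n\ge j$,
$$\sup_xQ^n\big(S_j\in[x,x+\ell]\big)\le C\sqrt\gamma, \tag{17}$$
where $C$ does not depend on $\gamma$.

Let $k=\lfloor\gamma j^{4b}\rfloor$. Then $k\le j/2$, because $b\le1/4$. We compare the steps of the spine between times $j-k$ and $j$ with independent reference steps. The reference step from time $i$ to $i+1$ has $\hat P$-density proportional to $e^{\theta_{i+1,n}X}$.

If $S_i\in J_i$, the true step has density proportional to $e^{\theta_{i+1,n}X+g(X)}$ for a function $g$ depending on $S_i$. By (16), $|g(z)|\le Cj^{-2b}|z|$ for $|z|\le\log^2j$. For all $z$, we have $|g(z)|\le C|z|$, and both exponents are at most $\delta_0|z|$.

The relative entropy of the true step with respect to the reference step is $\int_0^1t\operatorname{Var}_t(g(X))\,dt$. Here the variance is taken under the density proportional to $e^{\theta_{i+1,n}X+tg(X)}$. So the relative entropy is $O(j^{-4b})$.

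Modify the spine to use the reference step whenever $S_i\notin J_i$. This changes its law negligibly. By the chain rule and Pinsker's inequality, the modified steps are within total variation $C\sqrt{kj^{-4b}}\le C\sqrt\gamma$ of the reference steps, conditionally on $S_{j-k}$. By the Berry–Esseen theorem, the sum of the reference steps lies in a given interval of length $\ell$ with probability at most $C(\ell+1)/\sqrt k\le C\sqrt\gamma$. This proves (17).

### Step 3: different horizons use disjoint regions

Fix $0<q<P(\text{survival})$. Choose $K$ such that $\Omega=\{4/K<\Delta<K-1\}$ has probability greater than $q$. We will choose $\gamma$ small in terms of $K$ and $q$.

For a large constant $\Lambda$, put
$$R=\lfloor j^b/(2\Lambda)\rfloor,\qquad n_r=2j+r\lceil\Lambda j^{1-b}\rceil\le3j,\qquad \psi_r=U_{j,n_r}\qquad(0\le r\le R).$$
By (16), we can choose $\Lambda=\Lambda(\gamma)$ so that on $J_j$,
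$$\big(\log(\psi_{r+1}/\psi_r)\big)'\ge(c\Lambda-C)j^{-2b}\ge\frac1{\gamma\ell}.$$

Let $x_r$ be the point of $J_j$ where $\psi_{r+1}=\psi_r$. If there is none, take the left endpoint when $\psi_{r+1}>\psi_r$ on $J_j$, and the right endpoint otherwise. For $1\le r<R$ and $x\in J_j$,
$$\psi_r(x)\le e^{-1/\gamma}\psi_{r+1}(x)\ \text{ if }x\ge x_r+\ell,\qquad \psi_r(x)\le e^{-1/\gamma}\psi_{r-1}(x)\ \text{ if }x\le x_{r-1}-\ell.$$
Define
$$\Gamma_r=\sum_{|u|=j}\psi_r(V(u))1_{x_{r-1}<V(u)<x_r},\qquad B_r=J_j^c\cup[x_{r-1}-\ell,x_{r-1}]\cup[x_r,x_r+\ell].$$
Then
$$\Gamma_r\ge A_j^{n_r}-e^{-1/\gamma}\big(A_j^{n_{r-1}}+A_j^{n_{r+1}}\big)-\sum_{|u|=j}\psi_r(V(u))1_{B_r}(V(u)). \tag{18}$$

By Theorem A and martingale convergence, $\sup_{n\ge j}E|\Pi_j^n-e^{-\Delta}|\to0$. Now use (4). On $\Omega$, outside an event of probability $o(1)$ uniformly in $r$, the three $A$'s in (18) lie in $(3/K,K)$ and $\Pi_j^{n_r}\ge e^{-K}$.

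By Lemma 5(b),(c) and (17), the probability that $\Pi_j^{n_r}\ge e^{-K}$ and the last sum in (18) exceeds $1/K$ is at most $CKe^K\sqrt\gamma$. Choose $\gamma$ so that this is less than $P(\Omega)-q$, and so that $2Ke^{-1/\gamma}\le1/K$. Then, for all large $j$,
$$P(\Gamma_r\ge1/K)\ge q\qquad(1\le r<R).$$
This forces the deterministic points $x_r$ to be strictly increasing. So the intervals $(x_{r-1},x_r)$ are disjoint.

Let $\Theta_j\in[0,1]$ be the proportion of indices $1\le r<R$ with $\Gamma_r\ge1/K$. Then $E\Theta_j\ge q$ for large $j$. Apply the reverse Fatou lemma to the averages of $\Theta_j$ with weights $1/j$. This gives
$$P\Big(\sum_j\Theta_j/j=\infty\Big)\ge q. \tag{19}$$

### Step 4: large families

Fix $T>1$, and let $N(u)$ be the number of children of $u$. Let $\mathcal H_j$ be the event that, for some $1\le r<R$, some $|u|=j$ satisfies
$$x_{r-1}<V(u)<x_r\quad\text{and}\quad N(u)>T/\psi_r(V(u)).$$
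On $J_j$, $\log(1/\psi_r)$ is of order $j$. By (1) and the disjointness of the intervals,
$$P(\mathcal H_j\mid\mathcal F_j)\ge1-\exp\Big(-cj^{-1-b}\sum_r\Gamma_r\Big)\ge c'\,\Theta_j/j,$$
where $c,c'>0$ do not depend on $j$. By the conditional Borel–Cantelli lemma, infinitely many $\mathcal H_j$ occur almost surely on the event in (19).

Let $\mathcal G_j$ be generated by $\mathcal F_j$ and $(N(u))_{|u|=j}$, and let $W^*=\sup_nW_n/c_n$. For $n>j$,
$$E[e^{-W_n/c_n}\mid\mathcal G_j]=\prod_{|u|=j}\big(1-p_n(V(u))\big)^{N(u)},\qquad p_n(x)=EU_{j+1,n}(x+\xi).$$
Since $U_{j,n}=H(p_n)\le M_0p_n$, taking $n=n_r$ shows that
$$E[e^{-W^*}\mid\mathcal G_j]\le e^{-T/M_0}\quad\text{on }\mathcal H_j.$$

The left side converges almost surely to $e^{-W^*}$. Hence $W^*\ge T/M_0$ almost surely on the event in (19). That event does not depend on $T$, so $P(W^*=\infty)\ge q$.

Finally, $\{W^*=\infty\}$ is contained in the survival event, and $q<P(\text{survival})$ was arbitrary. Therefore $\limsup_nW_n/c_n=\infty$ almost surely on survival. ∎
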